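\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Kk}{\mathcal K}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\less}{\smallsetminus}
\newcommand{\reg}{{\rm reg}}
\newcommand{\id}{{\rm id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\er}{\hfill$\Diamond$}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

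\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{Global charts for topological Kuranishi atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact moduli space can be described by an atlas of local finite dimensional reductions, or by a single global Kuranishi chart. We prove that these descriptions are equivalent in the topological category, with arbitrary finite isotropy. Every implicit atlas determines a global chart, unique up to stabilization and concordance, from which the atlas can be recovered up to concordance. For Floer-type systems of moduli spaces the charts can be made compatible with breaking. Neither differentiability nor local linearity of the group actions is assumed. The construction rests on the tame gluing of McDuff and Wehrheim.
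\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent{\bf Historical Context:}
There are two finite dimensional ways to describe a compact moduli space $X$ that is not cut out transversely. The {\it local approach} goes back to Fukaya--Ono \cite{FO} and covers $X$ by zero sets in charts of varying dimension. Its versions that need no smooth structure are the topological Kuranishi atlases of McDuff--Wehrheim \cite{MW} and the implicit atlases of Pardon \cite{P1}. These suit pseudoholomorphic curves, since the standard gluing theorems produce only homeomorphisms. The {\it global approach} of Abouzaid--McLean--Smith \cite{AMS} writes $X=f^{-1}(0)/G$, where a compact Lie group $G$ acts with finite stabilizers on one topological manifold and $f$ is an equivariant section of a vector bundle. This form has led to virtual classes in generalized homology theories \cite{AMS} and to Floer theory over the integers \cite{BX1,R,BX2}.

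Global charts are usually built by hand for each moduli problem, from framings of line bundles on the domain curves; see \cite{AMS,HS,BX1,R}. Atlases need only local analysis, and they remain in use, for instance in \cite{X}. It is easy to pass from a global chart to an atlas. The converse is the following problem.

\begin{quote}\it
Does every topological atlas come from a global chart, and does that chart retain all the invariants of the atlas?
\end{quote}

Two partial answers are known. Pardon \cite{P2} proved that orbispaces have enough vector bundles, which gives global charts for compact {\it smooth} derived orbifolds. In the topological case, McDuff \cite{M} represented $X$ by a zero set in a weighted {\it branched} manifold, whose branching comes from the finite groups of the atlas. This yields a rational fundamental class, but not a global chart. To our knowledge the topological problem with isotropy has remained open.

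\head{Aim of this paper:}
We answer both parts of the question positively. Theorems~\ref{thm:main} and~\ref{thm:flow} say the following.

\begin{quote}\it
Let $\Aa$ be an implicit atlas on a compact metrizable space $X$.
\begin{itemize}
\item There are a topological manifold $M$, an action of $U(n)$ on $M$ with finite stabilizers, and an equivariant map $f$ from $M$ to a representation, such that $X\cong f^{-1}(0)/U(n)$ and the atlas induced by this global chart is equivalent to $\Aa$.
\item This gives a bijection between equivalence classes of atlases and equivalence classes of global charts on $X$.
\item For a Floer-type system of atlases, the global charts can be chosen compatibly with the product structure of all boundary faces.
\end{itemize}
\end{quote}

Here equivalence of atlases is generated by shrinking, passing to a subatlas, and concordance. In particular, a construction of virtual classes that respects these moves is determined by its values on global charts (Corollary~\ref{cor:vfc}). The first statement also applies to atlases that satisfy only a weak cocycle condition.

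\head{Ideas and Challenges of Globalization:}
An atlas has obstruction spaces $E_\al$ with finite groups $\Ga_\al$, and a thickening $X_I$ with maps $s_\al:X_I\to E_\al$ for each set $I$ of indices. In a smooth setting one would choose cutoff functions $\be_\al$ and take the solutions $(x,e)$ of $s_\al(x)=\be_\al(x)e_\al$ as the global thickening. In our setting this meets the following difficulties.

\begin{itemize}
\item[(a)] The point $x$ should range over the union of all thickenings. This is the virtual neighbourhood of \cite{MW}, which is usually neither locally compact nor metrizable \cite[Example~2.4.5]{MW}.
\item[(b)] The cutoff functions are merely continuous, so the solution set need not be a manifold. For example, $z=\sqrt{|z|}\,e$ defines two curves in $\R^2$ that meet at the origin. Moreover, the local product structures provided by an atlas need not be equivariant, so they cannot simply be used to choose better invariant cutoffs.
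\item[(c)] Each $E_\al$ defines a vector bundle on only a part of $X$.
\item[(d)] Many unrelated charts have the same zero set, so the new chart must be compared with the given atlas.
\item[(e)] In Floer theory all choices must be compatible on products of moduli spaces.
\end{itemize}

\head{Key Notions and Results:}
The idea that we take from \cite{MW} is {\it tameness}. After shrinking, the domains of the coordinate changes satisfy exact intersection identities. Two charts $I,J$ can then be compared in one step, through $I\cup J$ and $I\cap J$. We use it as follows.

\begin{itemize}
\item[(a)] We attach a real variable $t_\al$ to each index, impose $|s_\al|\le t_\al^+:=\max(t_\al,0)$, and forget the index $\al$ where $t_\al<0$. All coordinate changes then become open embeddings. By tameness the pieces glue to a {\bf locally compact virtual neighbourhood} (Proposition~\ref{prop:B}).
\item[(b)] We keep $t_\al$ as a free variable and define the thickening by $s_\al(x)=t_\al^+e_\al$. This equation can be solved explicitly in any local product structure (Lemma~\ref{le:coord}). The troublesome equation $t=\be(x)$ becomes part of the section, which only needs to be continuous. The equation $s_\al=t_\al e_\al$ for $t_\al\ge0$ is Pardon's deformation to the normal cone \cite{P1}, and it also underlies \cite{M}. Our additions are the negative values of $t_\al$ and the transfer of the cutoff into the section.
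\item[(c)] The theorem of \cite{P2} applies to compact subsets of our virtual neighbourhood. It makes each $E_\al$ a quotient of a global bundle (Lemma~\ref{le:data}).
\item[(d)] The equations $s_\al=\la t_\al^+e_\al$ for $\la\in[0,1]$ give a {\bf concordance} from the atlas to the global chart (Proposition~\ref{prop:conc}).
\item[(e)] The construction commutes with products and faces. Only the global bundles have to be chosen with care, which is done in Lemma~\ref{le:split}.
\end{itemize}

\section{Atlases and global charts}

This section defines the two kinds of objects and states the main theorem. Spaces are separable and metrizable, maps are continuous, manifolds are topological, and $X$ is compact.

\subsection{Implicit atlases and taming}

A map $s:Y\to E$ to a vector space is a {\bf submersion at $y$ with fibre dimension $k$} if there are functions $v=(v_1,\dots,v_k)$ near $y$ such that $(v,s)$ is a homeomorphism from a neighbourhood of $y$ to an open subset of $\R^k\times E$. We call $v$ fibre coordinates. The next definition is that of \cite[\S3]{P1}, with a finite index set and our standing assumption on spaces.

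\begin{defn}\label{def:atlas}
An {\bf (implicit) atlas} $\Aa$ of dimension $d$ on $X$ consists of
\begin{itemize}
\item a finite set $A$, and for each $\al\in A$ a finite group $\Ga_\al$ with a finite dimensional real representation $E_\al$; for $I\subset A$ we put $\Ga_I=\prod_{\al\in I}\Ga_\al$ and $E_I=\bigoplus_{\al\in I}E_\al$;
\item for $I\subset A$, a $\Ga_I$-space $X_I$, an invariant open subset $X_I^\reg$, and an equivariant map $s_I=(s_\al)_{\al\in I}:X_I\to E_I$, where $X_\emptyset=X$;
\item for $I\subset J$, a map $\psi_{IJ}$ from $Z_{IJ}:=\{x\in X_J\mid s_{J\less I}(x)=0\}$ to $X_I$. It is equivariant for $\Ga_J\to\Ga_I$, satisfies $s_I\psi_{IJ}=s_I$, and induces a homeomorphism from $Z_{IJ}/\Ga_{J\less I}$ to an open set $U_{IJ}\subset X_I$.
\end{itemize}
We write $F_I=U_{\emptyset I}$ and $F_I^\reg=\psi_{\emptyset I}(Z_{\emptyset I}\cap X_I^\reg)$, and require the following.
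\begin{itemize}
\item[(A1)] $\psi_{II}=\id$, and $\psi_{IJ}\psi_{JK}=\psi_{IK}$ on $Z_{IK}$.
\item[(A2)] $U_{IJ}\cap U_{IK}=U_{I(J\cup K)}$ for $I\subset J,K$, and $\psi_{IJ}^{-1}(U_{IK})=U_{JK}\cap Z_{IJ}$ for $I\subset J\subset K$.
\item[(A3)] If $x\in\psi_{IJ}^{-1}(X_I^\reg)$, then $x\in X_J^\reg$, the stabilizer of $x$ in $\Ga_{J\less I}$ is trivial, and $s_{J\less I}$ is a submersion at $x$ with fibre dimension $d+\dim E_I$.
\item[(A4)] The open sets $F_I^\reg$ cover $X$.
\end{itemize}
\end{defn}

We allow an atlas to have finitely many labelled {\bf faces}. The face $r$ consists of closed invariant sets $\p_rX_I\subset X_I$ with $\psi_{IJ}^{-1}(\p_rX_I)=Z_{IJ}\cap\p_rX_J$. In the definition of a submersion we then require, for each face through the point, one fibre coordinate that ranges in $[0,\infty)$ and has this face as its zero set. Each face is an atlas $\p_r\Aa$ of dimension $d-1$. Faces are carried along by the fibre coordinates in all arguments below, and we mention them only when needed.

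\begin{defn}\label{def:equiv}
Atlases on $X$ are {\bf equivalent} if they are related by a chain of isomorphisms and the following moves.
\begin{itemize}
\item A {\bf shrinking} replaces each $X_I$ and $X_I^\reg$ by an invariant open subset, provided that the restricted maps again form an atlas on $X$.
\item A {\bf subatlas} retains only the sets $I\subset A'$ for some $A'\subset A$, provided that (A4) still holds.
\item A {\bf concordance} is an atlas on $X\times[0,1]$ with two additional disjoint faces, which meet $X\times[0,1]$ in $X\times\{0\}$ and $X\times\{1\}$. It relates these two faces.
\end{itemize}
\end{defn}

The identities (A2) are the tameness conditions of \cite[Definition~3.1.10]{MW}, and they need not be assumed at the outset. Define a {\bf weak atlas} (without faces) by the data of Definition~\ref{def:atlas}, with the following changes. The set $Z_{IJ}$ may be any invariant open subset of $\{s_{J\less I}=0\}$ containing $s_J^{-1}(0)$, with $Z_{II}=X_I$ and $\psi_{II}=\id$. We take $X^\reg_\emptyset=\emptyset$ and $X_I^\reg=X_I$ for $I\ne\emptyset$. We keep (A3) and (A4), and replace (A1) and (A2) by
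\begin{itemize}
\item[(W1)] $F_I=\bigcap_{\al\in I}F_\al$ and $U_{IJ}\cap s_I^{-1}(0)=\psi_{\emptyset I}^{-1}(F_J)$;
\item[(W2)] if $\psi_{IJ}\psi_{JK}(x)$ is defined and lies in $U_{IK}$, then $\psi_{IK}(x)$ is defined and equals it.
\end{itemize}

\begin{lemma}\label{le:tame}
Every weak atlas restricts to an atlas on suitable invariant open subsets of the $X_I$.
\end{lemma}

\begin{proof}
Discard the $X_I$ with $F_I=\emptyset$. For the remaining $I\neq\emptyset$ take the domains $X_I/\Ga_I$, the bundles $\mathbb E_I=(X_I\times E_I)/\Ga_I$, the sections induced by $s_I$, and the coordinate changes $[\psi_{IJ}(x),e]\mapsto[x,(e,0)]$. By (W1) and (W2) these form a weak topological Kuranishi atlas in the sense of \cite[Definition~3.1.1]{MW}. The closed sets $\mathbb E_{IJ}=(X_J\times E_I)/\Ga_J$ form a filtration \cite[Definition~3.1.3]{MW}. Indeed, the first three conditions there follow from $E_I\cap E_H=E_{I\cap H}$ and the form of the coordinate changes, and the fourth is the openness of $Z_{IJ}$.

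By \cite[Proposition~3.3.5 and Lemma~3.1.11]{MW}, the domains have open subsets, with footprints still covering $X$, on which the coordinate changes satisfy the identities (A2) and have as image the whole preimage of $\mathbb E_{IJ}$ under the section. Pass to their preimages in the $X_I$. Then $Z_{IJ}=\{s_{J\less I}=0\}$ and (A2) holds, so (W2) gives (A1). Conditions (A3) and (A4) are inherited.
\end{proof}

\subsection{Orbispaces and global charts}

By an {\bf orbispace} we mean a topological stack $\fY$ with Hausdorff, second countable coarse space $|\fY|$, covered by open substacks $[Y/\Ga]$ with $Y$ locally compact and $\Ga$ finite. We call $Y$ a local model. If the local models are manifolds (possibly with faces), then $\fY$ is an {\bf orbifold}. The actions need not be effective or locally linear. Open and closed subsets of $\fY$ are the preimages of such subsets of the metrizable space $|\fY|$.

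Near a point with isotropy group $G$ we can take $\Ga=G$, and any vector bundle has the form $[(Y\times E)/G]$ there. Sections of vector bundles extend from closed subsets, by the Tietze theorem, averaging, and a partition of unity. We also use the following case of \cite[Theorem~1.1]{P2}.

\begin{thm}[Pardon]\label{thm:P}
If $|\fY|$ is compact and has finite covering dimension, then $\fY$ carries a complex vector bundle $V$ of some rank $n>0$ whose fibre at each point is a multiple of the regular representation of the isotropy group.
\end{thm}

\begin{defn}
A {\bf global chart} of dimension $d$ on $X$ is an orbifold $\fT$, a vector bundle $\Ee$ on it with $\dim\fT-\rk\Ee=d$, a section $\si$ of $\Ee$, and a homeomorphism $|\si^{-1}(0)|\cong X$. Its {\bf stabilization} by a vector bundle $D\to\fT$ is the total space of $D$, with the pullback of $\Ee\oplus D$ and the section $(y,w)\mapsto(\si(y),w)$.

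Global charts are {\bf equivalent} if they are related by isomorphisms, restrictions to open neighbourhoods of the zero set, stabilizations, and concordances. A concordance is a global chart on $X\times[0,1]$ with two additional faces as in Definition~\ref{def:equiv}.
\end{defn}

\begin{rmk}\label{rmk:frame}
This is the topological form of the derived orbifold charts of \cite{P3}, and it recovers the notion of \cite{AMS}. Indeed, restrict $\fT$ so that it carries a bundle $V$ as in Theorem~\ref{thm:P}. The isotropy groups act faithfully on $V$, hence freely on its unitary frames. So the frame bundle is a manifold $M$, and $\fT=[M/U(n)]$. If $\Ee$ is a sum of copies of $V$ and a trivial bundle, then $\si$ is an equivariant map from $M$ to a representation.\er
\end{rmk}

\subsection{The atlas of a global chart}

We will build several atlases by the following standard procedure; compare \cite{P1,HS}.

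\begin{lemma}\label{le:formal}
Let $\fY$ be an orbispace. For each $a$ in a finite set, let $\fU_a\subset\fY$ be an open set with a principal bundle for a finite group $\Ga_a$, and let $E_a$ be a representation of $\Ga_a$, also viewed as a vector bundle on $\fU_a$. For each set $L$ of indices let $\fY_L$ be a closed subset of the total space of $E_L$ over $\fU_L=\bigcap_{a\in L}\fU_a$, and suppose that
$$
\fY_{L'}\cap\{e_{L'\less L}=0\}=\fY_L|_{\fU_{L'}}\qquad\text{for }L\subset L'.
$$
Let $Y_L$ be the coarse space of the principal $\Ga_L$-bundle over $\fY_L$. Then the $Y_L$, with $s_a=e_a$ and the forgetful maps $\psi_{LL'}$, are data as in Definition~\ref{def:atlas} that satisfy {\rm(A1)} and {\rm(A2)}.

If the $\Ga_a$-bundle over $\fU_a$ is a space for some $a\in L$, then $Y_L$ is locally homeomorphic to the local models of $\fY_L$, and $\Ga_{L'\less L}$ acts freely on $Y_{L'}$ for all $L'\supset L$.
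\end{lemma}

\begin{proof}
The zero set of $s_{L'\less L}$ is the coarse space of the $\Ga_{L'}$-bundle over $\fY_L|_{\fU_{L'}}$. Its quotient by $\Ga_{L'\less L}$ is the part of $Y_L$ over $\fU_{L'}$. So $U_{LL'}$ is the preimage of $\fU_{L'}$, and (A1) and (A2) follow. Under the last assumption, the isotropy groups of $\fY_L$ and $\fY_{L'}$ inject into $\Ga_a$. Hence the principal bundles are spaces, and the stabilizers in $\Ga_{L'}$ meet $\Ga_{L'\less L}$ trivially.
\end{proof}

Given a global chart $(\fT,\Ee,\si)$, cover its zero set by finitely many open sets $\fU_\ka=[U_\ka/\Ga_\ka]$, $\ka\in\Kk$, with identifications $\Ee|_{\fU_\ka}=[(U_\ka\times E_\ka)/\Ga_\ka]$. Apply Lemma~\ref{le:formal} to
$$
\fY_K=\bigl\{(y,(e_\ka)_{\ka\in K})\ \big|\ \si(y)=\textstyle\sum_{\ka\in K}e_\ka\bigr\},
$$
and declare all points regular if $K\ne\emptyset$, and none if $K=\emptyset$. Solving for one $e_{\ka}$ with $\ka\in K$ proves (A3). We call the result an {\bf induced atlas}.

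\begin{lemma}\label{le:induced}
Atlases induced by equivalent global charts are equivalent.
\end{lemma}

\begin{proof}
Two choices of the family $\Kk$ give subatlases of the atlas defined by their disjoint union. A family for a restriction is also a family for the original chart. A concordance of charts induces a concordance of atlases.

For a stabilization by $D$, choose families $\Kk$ and $\Kk'$ on $\fT$, where $\Kk$ trivializes $\Ee$ and $\Kk'$ trivializes both $\Ee$ and $D$. Pull them back to the total space of $D$ and use the equations $(\si(y),w)=\sum e_\ka$, with $e_\ka\in\Ee\oplus0$ for $\ka\in\Kk$ and $e_\ka\in\Ee\oplus D$ for $\ka\in\Kk'$. We can solve for $w$ and for the $\Ee$-component of any one $e_\ka$. So this is an atlas, regular for all nonempty index sets. Its subatlases $\Kk$ and $\Kk'$ are induced by the chart and by its stabilization.
\end{proof}

\begin{thm}\label{thm:main}
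\begin{enumerate}
\item[(i)] Every atlas on $X$ is equivalent to an atlas induced by a global chart. The chart can be given by a manifold $M$, an action of $U(n)$ on $M$ with finite stabilizers, and an equivariant map from $M$ to a representation.
\item[(ii)] Passing to an induced atlas is a bijection from equivalence classes of global charts on $X$ to equivalence classes of atlases on $X$.
\end{enumerate}
By Lemma~\ref{le:tame}, part {\rm(i)} also applies to a suitable restriction of any weak atlas.
\end{thm}

\begin{proof}
Proposition~\ref{prop:chart} constructs a chart $\fT(\Aa)$, and Proposition~\ref{prop:conc} shows that it induces an atlas equivalent to $\Aa$. It has the stated form by Lemma~\ref{le:data} and Remark~\ref{rmk:frame}. The map in (ii) is well defined by Lemma~\ref{le:induced} and surjective by (i). By Proposition~\ref{prop:unique}, the assignment $\Aa\mapsto\fT(\Aa)$ is a left inverse.
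\end{proof}

An {\bf orientation} of an atlas is a choice of local orientations of the manifolds $X_I^\reg\times E_I$ at the points $(x,0)$ with $s_I(x)=0$. It must be locally constant, invariant, and compatible with the local products in (A3), where $E_{J\less I}\times E_{J\less I}$ has its complex orientation.

\begin{cor}\label{cor:vfc}
Suppose that two constructions of a virtual class for oriented atlases are invariant under oriented shrinkings, subatlases and concordances. If they agree on atlases induced by global charts, then they agree on all oriented atlases.
\end{cor}

\begin{proof}
If $p\in F_I^\reg\cap F_J^\reg$, then $p\in F^\reg_{I\cup J}$. So an atlas has the same orientations as its shrinkings and subatlases. Proposition~\ref{prop:conc} uses only one concordance, and its regular zero sets are products with $[0,1]$. Hence an orientation of one end extends over it.
\end{proof}

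\section{Construction of global charts}\label{s:constr}

We fix an atlas $\Aa$ and invariant norms on the $E_\al$. We first glue an ambient orbispace, and then cut out the thickening in a vector bundle over it.

\subsection{A locally compact virtual neighbourhood}

For $t\in\R^A$ put
$$
H(t)=\{\al\mid t_\al>0\}\ \subset\ J(t)=\{\al\mid t_\al\ge0\}.
$$
For $t'$ near $t$ we have $H(t)\subset H(t')\subset J(t')\subset J(t)$. For $J\subset A$ let
$$
C_J=\bigl\{(x,t)\in X_J\times\R^A\ \big|\ J(t)\subset J,\ \ |s_\al(x)|\le t_\al^+\ \ \forall\al\in J\bigr\}.
$$
Each $(x,t)\in C_J$ has $x\in Z_{H(t)J}$. So for $I\subset J$ we can define
$$
P_J=\bigl\{(x,t)\in C_J\ \big|\ \psi_{H(t)J}(x)\in X^\reg_{H(t)}\bigr\},\qquad
P_{IJ}=\bigl\{(x,t)\in P_J\ \big|\ J(t)\subset I\bigr\}.
$$
The set $P_{IJ}$ is open in $P_J=P_{JJ}$.

\begin{lemma}\label{le:P}
The set $P_J$ is open in $C_J$, and is a locally closed subset of the manifold $X_J^\reg\times\R^A$. For $I\subset J\subset K$, the map $\psi_{JK}\times\id$ makes $P_{IK}$ a principal $\Ga_{K\less J}$-bundle over the open subset $\{x\in U_{JK}\}$ of $P_{IJ}$.
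\end{lemma}

\begin{proof}
Let $(x,t)\in P_J$. By (A1) and (A3) we have $\psi_{H'J}(x)\in X^\reg_{H'}$ whenever $H(t)\subset H'\subset J$. The same then holds for all $x'\in Z_{H'J}$ near $x$. Applying this with $H'=H(t')$ proves openness. Taking $H'=J$ gives $x\in X_J^\reg$, and $C_J$ is locally closed by definition.

By (A1), the preimage of $P_{IJ}$ under $\psi_{JK}\times\id$ is $P_{IK}$. Its points lie over $X^\reg_J$, so $\Ga_{K\less J}$ acts freely on it by (A3).
\end{proof}

Put $\fP_{IJ}=[P_{IJ}/\Ga_J]$ and $\fP_J=\fP_{JJ}$. For $I'\subset I\subset J\subset J'$, the lemma gives an open embedding $\fP_{I'J'}\to\fP_{IJ}$. These embeddings come from equivariant maps that compose strictly, by (A1). The next proof follows the pattern of \cite[Lemma~3.2.3]{MW}.

\begin{prop}\label{prop:B}
Gluing $\fP_I$ to $\fP_J$ along $\fP_{(I\cap J)(I\cup J)}$ for all $I,J$ yields an orbispace $\fB$ with open cover $(\fP_J)_{J\subset A}$. Its coarse space is locally compact, metrizable and finite dimensional.
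\end{prop}

\begin{proof}
The part of $\fP_I$ that is glued to $\fP_J$ is given by $J(t)\subset I\cap J$ and $x\in U_{I(I\cup J)}$. By (A2), the part that is glued to each of $\fP_{J_1},\dots,\fP_{J_k}$ is therefore the image of
$$
\fP_{(I\cap J_1\cap\dots\cap J_k)(I\cup J_1\cup\dots\cup J_k)}.
$$
This expression is symmetric in $I,J_1,\dots,J_k$, and all gluing maps between these parts are induced by the embeddings of this one stack. Since the embeddings compose strictly, we obtain the cocycle isomorphisms on triple overlaps and their coherence on quadruple overlaps. So the $\fP_J$ glue to a stack $\fB$.

The function $t$ is well defined on $|\fB|$, and a point with coordinate $t$ lies in $\fP_{J(t)}$. Thus two distinct points are either separated by $t$, or lie in the same open Hausdorff subset $P_{J(t)}/\Ga_{J(t)}$. Hence $|\fB|$ is Hausdorff. By Lemma~\ref{le:P}, each of the finitely many open sets $P_J/\Ga_J$ is locally compact and second countable. Each is also finite dimensional, since quotients by finite groups preserve the dimension of separable metric spaces.
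\end{proof}

The projections $\Ga_J\to\Ga_\al$ define a principal $\Ga_\al$-bundle on the open set $\bigcup_{J\ni\al}\fP_J$, which contains the closed set $\{t_\al\ge0\}$. We view $E_\al$ as a vector bundle there, and $s_\al$ as its section. The closed subset of $|\fB|$ where all $s_\al$ vanish is identified by the maps $\psi_{\emptyset J}\times\id$ with the open set
$$
B^0=\bigl\{(p,t)\in X\times\R^A\ \big|\ p\in F_{J(t)}\cap F^\reg_{H(t)}\bigr\}.
$$
We call a map $\be:X\to\R^A$ {\bf admissible} if its graph $X_\be$ lies in $B^0$.

\begin{lemma}\label{le:beta}
Admissible maps exist, and any two are homotopic through admissible maps. A map on a closed subset of $X$ whose graph lies in $B^0$ has an admissible extension.
\end{lemma}

\begin{proof}
By (A4), $X$ is a union of compact sets $N_I\subset F_I^\reg$. Choose $\be_\al$ equal to $1$ on $\bigcup_{I\ni\al}N_I$ and to $-1$ outside $F_\al$. If $p\in N_I$ and $t=\be(p)$, then $p\in F_{J(t)}$ and $I\subset H(t)$. So $p\in F^\reg_{H(t)}$ by (A3).

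Suppose that $(p,t),(p,t')\in B^0$ and $t\le t''\le\max(t,t')$ in each coordinate. Then $J(t'')\subset J(t)\cup J(t')$ and $H(t'')\supset H(t)$, so $(p,t'')\in B^0$. Thus the broken line from $\be$ through $\max(\be,\be')$ to $\be'$ is an admissible homotopy. For the last claim, any continuous extension has its graph in $B^0$ near the closed set. Pass from it to an admissible map along this broken line, using a cutoff function as parameter.
\end{proof}

\subsection{The thickening}

\begin{defn}
{\bf Thickening data} for $\Aa$ consist of the norms on the $E_\al$ and
\begin{itemize}
\item an admissible map $\be$ and an open neighbourhood $\fN\subset\fB$ of $X_\be$;
\item a map $\tau:|\fN|\to\R^A$ with $\tau(p,t)=t-\be(p)$ on $B^0\cap|\fN|$;
\item a vector bundle $W$ on $\fN$ and bundle maps $\pi_\al:W\to E_\al$ over $\fN\cap\{t_\al\ge0\}$, such that $(\pi_\al)_{\al\in J(t)}:W\to E_{J(t)}$ is onto at every point.
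\end{itemize}
\end{defn}

The last condition is open, because $J(t')\subset J(t)$ for $t'$ near $t$.

\begin{lemma}\label{le:data}
Thickening data exist for every admissible $\be$. One can take $W=V^{\oplus m}$, where $V$ is a bundle as in Theorem~\ref{thm:P}.
\end{lemma}

\begin{proof}
The map $\tau$ exists by the Tietze theorem. Theorem~\ref{thm:P} gives $V$ on a compact neighbourhood of $X_\be$. At $b\in X_\be$ the fibre $V_b$ contains the regular representation, so there is an equivariant surjection $V_b^{\oplus k}\to E_{J(t)}$ for some $k$. Extend its components to bundle maps over the sets $\{t_\al\ge0\}$, supported in a small neighbourhood of $b$, and take the maps for $\al\notin J(t)$ to be zero. These are jointly onto near $b$. By compactness, the direct sum of finitely many such choices works on a neighbourhood $\fN$ of $X_\be$.
\end{proof}

Fix thickening data and put $N=|A|+\rk W$. Let $\fD$ be the open subset of the total space of $W$ where $|\pi_\al(w)|<1$ for all $\al\in J(t)$. On $\fD\times[0,1]$, with last coordinate $\la$, put
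\begin{equation}\label{eq:u}
u_\al=s_\al-\la\,t_\al^+\,\pi_\al(w).
\end{equation}
This vanishes where $t_\al=0$, and we set it to zero where $t_\al<0$. So $\{u_\al=0\}$ is closed. Let $\fU_\al\subset\fB$ be the open set $\{|s_\al|<t_\al\}$, and for $I\subset A$ let
$$
\fS_I=\bigl\{(b,w,\la)\in\fD\times[0,1]\ \big|\ b\in\fU_\al\ \ \forall\al\in I,\quad u_\al=0\ \ \forall\al\notin I\bigr\}.
$$
The global thickening will be $\fS_\emptyset\cap\{\la=1\}$. The other sets will be used for the concordance.

\begin{lemma}\label{le:coord}
Let $y\in\fS_{I'}$ lie over the point $(x,t)\in P_J$, where $J=J(t)$. The following hold in the local model defined by $P_J$.
\begin{enumerate}
\item[(i)] If $I\subset I'$ and $s_{J\less I}$ is a submersion at $x$, then $u_{I'\less I}$ is a submersion on $\fS_{I'}$ at $y$. Its fibre dimension is $d+N+1+\dim E_I$, and $\la$ is one of the fibre coordinates.
\item[(ii)] If $\la(y)=1$, then $u_{I'}$ is a submersion on $\fS_{I'}\cap\{\la=1\}$ at $y$, with fibre dimension $d+N$.
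\end{enumerate}
\end{lemma}

\begin{proof}
We may ignore the group actions. Extend the $\pi_\al$ for $\al\in J$ to a neighbourhood of $(x,t)$ in $P_J$. This does not change \eqref{eq:u}. They are jointly onto near $(x,t)$, so there is a trivialization $w=(e,h)\in E_J\times\R^k$ with $\pi_\al(w)=e_\al$.

Near $y$, the set $\fS_{I'}$ is then the set of {\it all} nearby solutions
$$
(x,t,e,h,\la)\in X_J\times\R^A\times E_J\times\R^k\times[0,1]
$$
of the equations
\begin{equation}\label{eq:loc}
s_\al(x)=\la\,t_\al^+e_\al\qquad\text{for }\al\in J\less I'.
\end{equation}
To see this we must check that a nearby solution has $(x,t)\in P_J$. The inequality $|s_\al|\le t_\al^+$ holds for $\al\in I'$ since it is strict at $y$. It holds for $\al\in J\less I'$ since $|e_\al|<1$. So $(x,t)\in C_J$, and $P_J$ is open in $C_J$.

For (i), use coordinates $x=(v,z)$ with $z=s_{J\less I}(x)$. Since $X_J^\reg$ has dimension $d+\dim E_J$, there are $d+\dim E_I$ coordinates $v$. We have $z_\al=\la t_\al^+e_\al+u_\al$ for all $\al\in J\less I$, and \eqref{eq:loc} says that $u_\al=0$ for $\al\notin I'$. Hence $(v,t,e,h,\la,u_{I'\less I})$ is a coordinate system on $\fS_{I'}$.

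For (ii), let $H$ be the set $H(t)$ at $y$, so that $I'\subset H$. By the definition of $P_J$ and (A3), there are coordinates $x=(v,z)$ with $z=s_{J\less H}(x)$. The solutions with $\la=1$ are obtained by setting first
$$
z_\al=t_\al^+e_\al\ \ (\al\in J\less H),\qquad\text{and then}\qquad
e_\al=\frac{s_\al(v,z)-u_\al}{t_\al}\ \ (\al\in H),
$$
where $u_\al=0$ for $\al\notin I'$. Hence $(v,t,e_{J\less H},h,u_{I'})$ is a coordinate system. The number of coordinates other than $u_{I'}$ is $d+\dim E_H+|A|+\dim E_{J\less H}+k=d+N$.
\end{proof}

\begin{prop}\label{prop:chart}
The formulas
$$
\fT(\Aa)=\bigl\{(b,w)\in\fD\ \big|\ s_\al(b)=t_\al^+\pi_\al(w)\ \ \forall\al\in J(t)\bigr\},\quad
\Ee=W\oplus\R^A,\quad \si=(w,\tau)
$$
define a global chart of dimension $d$ on $X$. Its faces are the charts of the faces of $\Aa$ for the restricted thickening data.
\end{prop}

\begin{proof}
Lemma~\ref{le:coord}~(ii) with $I'=\emptyset$ shows that $\fT(\Aa)$ is an orbifold of dimension $d+N$, and $\Ee$ has rank $N$. The subset $\{w=0\}$ of $|\fT(\Aa)|$ is $B^0\cap|\fN|$. The zero set of $\tau$ in it is $X_\be\cong X$. Every step of the construction commutes with restriction to a face.
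\end{proof}

\section{Concordances between atlases and charts}

This section completes the proof of Theorem~\ref{thm:main}. We compare $\fT(\Aa)$ with $\Aa$, and then show that its equivalence class does not depend on any choice.

\subsection{Comparison with the atlas}

Any admissible $\be$ extends to invariant maps $\be:X_I\to\R^A$ with $\be\circ\psi_{IJ}=\be$. Indeed, by induction on $|J|$ the map on $X_J$ is prescribed on the closed sets $Z_{IJ}$ for $I\subsetneq J$. These prescriptions agree by (A1), so we can extend and average. We then obtain thickening data with
\begin{equation}\label{eq:tau}
\tau(x,t)=t-\be(x).
\end{equation}

\begin{prop}\label{prop:conc}
For thickening data satisfying \eqref{eq:tau}, the atlas $\Aa$ is equivalent to an atlas induced by $\fT(\Aa)$.
\end{prop}

\begin{proof}
Cover $X_\be$ by finitely many open sets $\fU_\ka=[U_\ka/\Ga_\ka]\subset\fN$, $\ka\in\Kk$, on which $W$ is given by a representation $W_\ka$. Then $E_\ka=W_\ka\oplus\R^A$ trivializes $\Ee$ on $\fU_\ka$. Pull back the $\fU_\ka$, the $\fU_\al$ and their principal bundles to $\fD\times[0,1]$. For $L=I\sqcup K\subset A\sqcup\Kk$ let
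$$
\fY_L=\bigl\{(y,(e_a)_{a\in L})\ \big|\ y\in\fS_I\cap\fU_K,\quad e_\al=u_\al(y)\ \ \forall\al\in I,\quad \si(y)=\textstyle\sum_{\ka\in K}e_\ka\bigr\}.
$$
Lemma~\ref{le:formal} gives spaces $Y_L$ that satisfy (A1) and (A2), with $Y_\emptyset=X\times[0,1]$. We will choose regular sets in three ways. Below, $L'=I'\sqcup K'$ denotes a set containing $L$.

\medskip\noindent{\bf Step 1:} {\it The $Y_L$ form a concordance $\Cc$.}

Call a point of $\fU_I$ {\it $I$-regular} if $s_{J(t)\less I}$ is a submersion at $x$ for its representatives $(x,t)\in P_{J(t)}$. This is an open condition. Indeed, with $J=J(t)$, a nearby point $(x',t')$ has $I\subset J':=J(t')\subset J$. The map $s_{J'\less I}$ is a submersion on $Z_{J'J}$ at $x'$, and $\psi_{J'J}$ is a local homeomorphism there by (A3). An $I$-regular point of $\fU_{I'}$ is also $I'$-regular.

Let $Y_L^\reg$ consist of the points over $I$-regular points if $K\ne\emptyset$, and be empty if $K=\emptyset$. For $K\neq\emptyset$, the freeness in (A3) follows from Lemma~\ref{le:formal}. Fix $\ka_0\in K$ and solve the last equation for $e_{\ka_0}$. This identifies $Y_{L'}$ locally with the product of a local model of $\fS_{I'}$ and $E_{K'\less\{\ka_0\}}$. By Lemma~\ref{le:coord}~(i), the map $s_{L'\less L}=(u_{I'\less I},e_{K'\less K})$ is a submersion over $Y_L^\reg$, with fibre dimension
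$$
d+N+1+\dim E_I+(|K|-1)N=d+1+\dim E_L
$$
and faces $\{\la=0\}$ and $\{\la=1\}$. This proves (A3). The point $(p,\be(p))$ is $H(\be(p))$-regular and lies in some $\fU_\ka$, which proves (A4).

\medskip\noindent{\bf Step 2:} {\it The face $\la=1$ is equivalent to an atlas induced by $\fT(\Aa)$.}

On this face, declare all points with $K\ne\emptyset$ regular. The argument of Step~1, with Lemma~\ref{le:coord}~(ii) in place of (i), shows that this is an atlas. The face of $\Cc$ is a shrinking of it. Its subatlas with index set $\Kk$ is induced by $\fT(\Aa)$.

\medskip\noindent{\bf Step 3:} {\it The face $\la=0$ is equivalent to $\Aa$.}

We first identify $X'_I:=Y_I\cap\{\la=0\}$ for $I\subset A$. Its equations say that $w=0$, that $t=\be(x)$, and that $s_\al=0$ for $\al\notin I$. So the part of $X'_I$ over $\fP_J$ is empty unless $I\subset J$, and is then the quotient by $\Ga_{J\less I}$ of
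$$
\bigl\{x\in Z_{IJ}\ \big|\ (x,\be(x))\in P_J\text{ represents a point of }\fN\cap\fU_I\bigr\}.
$$
This set is open in $Z_{IJ}$ by Lemma~\ref{le:P}, since each inequality in the definition of $C_J$ is either strict or automatic on it. Thus the maps $\psi_{IJ}$ define a map $X'_I\to X_I$ that is an open embedding over each $\fP_J$. Points with the same image have the same $t$, and so lie over the same $\fP_{J(t)}$. Hence $X'_I$ is an invariant open subset of $X_I$. With regular sets $X_I'\cap X_I^\reg$, these subsets form a shrinking $\Aa'$ of $\Aa$. Here (A4) holds at $p$ for $I=H(\be(p))$.

Now add the sets $X_I'\cap X_I^\reg$ to the regular sets of the face $\la=0$. We claim that the result is an atlas. We must check (A3) for $L=I$. If $K'=\emptyset$, it is inherited from $\Aa$. If $K'\neq\emptyset$, consider a point over $(x,t)\in P_J$ with $J=J(t)$ and $x\in\psi_{IJ}^{-1}(X_I^\reg)$. By (A3) for $\Aa$ it is $I$-regular, hence regular in $Y_{L'}$. Also by (A3), its isotropy group injects into $\Ga_I$, which gives the freeness. Near this point, the face $\la=0$ of $Y_{L'}$ is given by
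$$
x\in Z_{I'J},\qquad \bigl(w,\,t-\be(x)\bigr)=\textstyle\sum_{\ka\in K'}e_\ka .
$$
The second component determines $t$ from $x$ and the $e_\ka$, and then the first determines $w$. As above, $(x,t)\in P_J$ holds for all nearby solutions. So this space is locally $Z_{I'J}\times E_{K'}$. On it, $(s_{I'\less I},e_{K'})$ is a submersion with fibre dimension $d+\dim E_I$. This proves the claim.

The atlas just obtained has $\Aa'$ as a subatlas and the face $\la=0$ of $\Cc$ as a shrinking. This completes Step~3 and the proof.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
\begin{enumerate}
\item[(i)] The equivalence class of $\fT(\Aa)$ is independent of the thickening data, and depends only on the equivalence class of $\Aa$.
\item[(ii)] If $\Aa$ is induced by a global chart, then $\fT(\Aa)$ is equivalent to that chart.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) we vary the data one at a time. Note that thickening data for the product atlas $\Aa\times[0,1]$ give a concordance of charts, by Proposition~\ref{prop:chart}.

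Decreasing $\fN$ restricts the chart. Two choices of $\tau$ are joined by a linear homotopy. Given $(W,\pi)$ and $(W',\pi')$, use $W\oplus W'$ with the maps $\pi+\la\pi'$. This is a concordance from the stabilization of the first chart by $W'$ to the chart for $\pi+\pi'$, and the same argument applies to the second chart. Two choices of $\be$ are joined by Lemma~\ref{le:beta}, and Lemma~\ref{le:data} completes the homotopy to thickening data for $\Aa\times[0,1]$. Any two norms are bounded by a third. Increasing the norms replaces $\fB$ by a closed subset, to which the data restrict. It replaces the chart by the open subset where the new inequalities $|\pi_\al(w)|<1$ hold.

Next we consider the moves of Definition~\ref{def:equiv}. A concordance of atlases gives a concordance of charts. For a shrinking $\Aa'$, the sets $P'_J\subset P_J$ are open. The resulting map $\fB'\to\fB$ is an open embedding, since points with the same $t$ lie in the same $\fP'_{J(t)}$. So thickening data for $\Aa'$ are thickening data for $\Aa$, with the same chart. For a subatlas with index set $A'$ we have
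\begin{equation}\label{eq:sub}
\fB\cap\{J(t)\subset A'\}=\fB'\times(-\infty,0)^{A\less A'}.
\end{equation}
Pull back the data from $\fB'$, and set $\be_\al=-1$ and $\tau_\al=t_\al+1$ for $\al\notin A'$. The resulting chart is a restriction of the stabilization of $\fT(\Aa')$ by $\R^{A\less A'}$.

For (ii), let $\Aa$ be induced by $(\fM,\Ee_0,\si_0)$ and the family $(\fU_\ka)_{\ka\in\Kk}$. Let $\fO$ be the total space of $\Ee_0^{\oplus\Kk}$ over the open set
$$
\bigl\{(m,t)\in\fM\times\R^\Kk\ \big|\ m\in\fU_{J(t)},\ \ \ell(t):=\textstyle\sum_\ka t_\ka^+>0\bigr\}.
$$
The orbispace $\fB$ consists of such pairs $(m,t)$ together with vectors $e_\ka\in E_\ka$ for $\ka\in J(t)$ that satisfy $|e_\ka|\le t_\ka^+$ and $\si_0(m)=\sum e_\ka$. Extend an admissible $\be$ to $|\fM|$. Take $\tau=t-\be(m)$ and $W=\Ee_0^{\oplus\Kk}$, with $\pi_\ka$ the $\ka$-th projection. Then $\fT(\Aa)$ is a restriction of the chart
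$$
\fT^+=\bigl\{(m,t,w)\in\fO\ \big|\ \si_0(m)=\textstyle\sum t_\ka^+w_\ka\bigr\},\qquad\si=(w,t-\be(m)).
$$
Stabilize $\fT^+$ by $\Ee_0$, with new fibre coordinate $f$. The substitution $w'_\ka=w_\ka-f/\ell(t)$ identifies the total space with $\fO$, and $f=\si_0(m)-\sum t_\ka^+w'_\ka$. The stabilized section is the case $\la=1$ of
$$
\Bigl(\bigl(w'_\ka+\la f_\la/\ell(t)\bigr)_{\ka\in\Kk},\ \ t-\be(m),\ \ f_\la\Bigr),\qquad
f_\la=\si_0(m)-\la\textstyle\sum t_\ka^+w'_\ka .
$$
For every $\la\in[0,1]$ the zero set is $\{w'=0,\ t=\be(m),\ \si_0(m)=0\}$, so this is a concordance. At $\la=0$, the change of variables $t\mapsto t-\be(m)$ turns it into a restriction of a stabilization of $(\fM,\Ee_0,\si_0)$.
\end{proof}

\section{Global charts for flow systems}

In Floer theory the faces of a moduli space are products of smaller moduli spaces. This section shows that the charts of Section~\ref{s:constr} can be made compatible with this structure. The hypothesis is modelled on the systems of atlases in \cite[\S7]{P1}, and the conclusion on the systems of charts in \cite{BX1,R,AB}.

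\subsection{Definitions and statement}

The {\bf product} of two atlases has index set $A\sqcup A'$, thickenings $X_I\times X'_{I'}$, and products as regular sets. Its virtual neighbourhood is $\fB\times\fB'$. Products of thickening data, with the direct sum of the bundles, define the product of the charts.

\begin{defn}
Let $\mathcal P$ be a partially ordered set with finite intervals. A {\bf flow system} consists of atlases $\Aa_{pq}$ on compact spaces $X_{pq}$ for $p<q$, with invariant norms on their obstruction spaces, and with the following structure.
\begin{itemize}
\item The faces of $\Aa_{pq}$ are labelled by the elements $r$ with $p<r<q$. Faces with incomparable labels are disjoint.
\item The product $\Aa_{pr}\times\Aa_{rq}$ is identified with a subatlas of $\p_r\Aa_{pq}$, preserving the norms and the labels of faces.
\item For $p<r<r'<q$, the two resulting identifications of $\Aa_{pr}\times\Aa_{rr'}\times\Aa_{r'q}$ with a subatlas of $\p_r\p_{r'}\Aa_{pq}$ agree.
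\end{itemize}
\end{defn}

A {\bf destabilization} between global charts is a map of the orbifolds, covered by a bundle map that intertwines the sections, which near the zero sets is isomorphic to the projection from a stabilization.

\begin{thm}\label{thm:flow}
Every flow system has thickening data for which the global charts $\fT_{pq}=\fT(\Aa_{pq})$ admit destabilizations
$$
\p_r\fT_{pq}\longrightarrow\fT_{pr}\times\fT_{rq}.
$$
These induce the given identifications $\p_rX_{pq}\cong X_{pr}\times X_{rq}$, and for $p<r<r'<q$ the two composites $\p_r\p_{r'}\fT_{pq}\to\fT_{pr}\times\fT_{rr'}\times\fT_{r'q}$ agree.
\end{thm}

As in Proposition~\ref{prop:B}, the maps of stacks here come from equivariant maps of local models that commute strictly. By Theorem~\ref{thm:main} and Proposition~\ref{prop:unique}, each $\fT_{pq}$ induces an atlas equivalent to $\Aa_{pq}$. We do not assert that these equivalences are compatible for different pairs $(p,q)$.

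\subsection{Compatible vector bundles}

Fix $p<q$, and let $\fN$ be an orbispace with closed subsets $\p_r$ for $p<r<q$ that are disjoint for incomparable labels. A {\it chain} is a totally ordered set $c$ of labels. We put $\p_c=\bigcap_{r\in c}\p_r$, so that $\p_\emptyset=\fN$. The labels of the faces through a point $b$ form a chain $m(b)$.

A {\bf system of bundles} consists of vector bundles $W_c$ on $\p_c$, for $c$ in an upward closed family of chains, and bundle maps $\rho_{cc'}:W_c\to W_{c'}$ over $\p_{c'}$ for $c\subset c'$, with $\rho_{cc}=\id$ and $\rho_{c'c''}\rho_{cc'}=\rho_{cc''}$. It is {\bf split} if near every point $b$, in a local model and ignoring the group, there are vector spaces $D_e$ and trivializations
\begin{equation}\label{eq:split}
W_c\cong\textstyle\bigoplus_{c\subset e\subset m(b)}D_e
\end{equation}
in which the $\rho_{cc'}$ are the projections. Such trivializations near $b$ also serve at nearby points $b'$, after the summands are grouped according to $e\cap m(b')$.

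\begin{lemma}\label{le:split}
Let $(W_c)_{c\ne\emptyset}$ be a system of bundles such that $(W_{c'})_{c'\supset c}$ is split for each $c\neq\emptyset$. Let $V$ be a bundle on $\fN$ whose fibres contain the regular representations. Then, near any compact subset of $\fN$, the system extends to a split system with $W_\emptyset=V^{\oplus k}$ for some $k$.
\end{lemma}

\begin{proof}
We first work near a point $b$, ignore the group, and consider only chains contained in $m=m(b)$.

For $c\neq\emptyset$, any compatible local sections $w_{c'}$ of the $W_{c'}$ with $c'\supsetneq c$ lift to a section of $W_c$. Indeed, in a trivialization \eqref{eq:split} of $(W_{c'})_{c'\supset c}$, they prescribe the $D_e$-component consistently on the closed set $\bigcup_{c\subsetneq c'\subset e}\p_{c'}$. It extends by the Tietze theorem.

We use this to split the whole system $(W_c)_{c\ne\emptyset}$. For $e\neq\emptyset$, let $D_e$ be the summand with index $e$ in a splitting of $(W_{c'})_{c'\supset e}$. At $b$ it equals $\bigcap_{e'\supsetneq e}\ker\rho_{ee'}$. The summand with index $e$ in any other splitting has the same dimension, so $\rk W_c=\sum_{e\supset c}\dim D_e$. For each basis vector $\delta$ of $D_e$ we define a compatible family of sections. Put $w_e=\delta$ and $w_c=0$ for $c\not\subset e$, and choose $w_c$ for $\emptyset\ne c\subsetneq e$ by lifting, in order of decreasing $|c|$.

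For fixed $c$, the sections of $W_c$ obtained from all $e\supset c$ are linearly independent at $b$. To see this, apply $\rho_{ce}$ to a linear relation, where $e$ is maximal among the indices occurring in it. By the rank formula these sections form a frame near $b$. These frames are trivializations \eqref{eq:split} for all $c\ne\emptyset$ at once.

In these trivializations, a compatible family of bundle maps from a bundle $W$ to the $W_c$ amounts to maps $W\to D_e$ over the closed sets $\bigcup_{r\in e}\p_r$. Extend them to a neighbourhood of $b$. Wherever the resulting map $W\to\bigoplus_{e\ne\emptyset}D_e$ is onto, the system extended by $W_\emptyset=W$ is split, with $D_\emptyset$ its kernel. This surjectivity is an open condition, and it persists if we add a summand to $W$ with any compatible family of maps.

Finally we take the isotropy group $G$ of $b$ into account. The space of compatible families of vectors at $b$ is a representation of $G$, and it is identified with $\bigoplus_{e\ne\emptyset}D_e$. Choose an equivariant surjection onto it from some $V_b^{\oplus k}$. Extend this to a compatible family of bundle maps near $b$ by means of the frames, and average over $G$. Then multiply by a cutoff function that equals $1$ near $b$. By compactness, the direct sum of finitely many such families has the required property.
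\end{proof}

\subsection{Proof of Theorem~\ref{thm:flow}}

For a nonempty chain $c=\{r_1<\dots<r_k\}$, the product $\Aa_c=\Aa_{pr_1}\times\dots\times\Aa_{r_kq}$ is a subatlas of $\p_c\Aa_{pq}$, with index set $A_c\subset A=A_{pq}$. Denote its product thickening data by $\be_c,\fN_c,\tau_c,W_c,\pi_c$. By \eqref{eq:sub}, the set $\fN_c\times(-\infty,0)^{A\less A_c}$ is open in $\p_c\fB_{pq}$, and we pull these data back to it. We construct thickening data $\be,\fN,\tau,W,\pi$ for $\Aa_{pq}$ by induction on the size of the interval, so that the following hold.

\begin{itemize}
\item[(F1)] For $c\neq\emptyset$ we have $\be=(\be_c,-1)$ on $\p_cX_{pq}$ and $\p_c\fN\subset\fN_c\times(-\infty,0)^{A\less A_c}$. On $\p_c\fN$ we have $\tau=\bigl(\tau_c,(t_\al+1)_{\al\notin A_c}\bigr)$.
\item[(F2)] There are maps $\rho_{\emptyset c}:W\to W_c$ over $\p_c\fN$ which form a split system together with the maps $\rho_{cc'}$ that come from the smaller intervals.
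\item[(F3)] For $c\ne\emptyset$ we have $\pi_\al=\pi_{c,\al}\circ\rho_{\emptyset c}$ on $\p_c\fN\cap\{t_\al\ge0\}$.
\end{itemize}

By the induction hypothesis, the prescriptions for $\be$ on the faces $\p_c$ and $\p_{c'}$ both restrict to the prescription on $\p_{c\cup c'}$. Their graphs lie in $B^0$, so Lemma~\ref{le:beta} gives an admissible $\be$. The complement of $\fN_c\times(-\infty,0)^{A\less A_c}$ in $\p_c\fB_{pq}$ is closed and disjoint from $X_\be$. Choose a precompact $\fN$ that avoids these finitely many sets. The prescriptions for $\tau$ on the faces and on $B^0$ also agree, and $\tau$ exists by the Tietze theorem. This gives (F1).

For each $c\neq\emptyset$, the system $(W_{c'})_{c'\supset c}$ is a direct sum of pullbacks of split systems, one from each factor of $\Aa_c$. It is split as well. Indeed, let $m_i$ be the part of $m(b)$ that lies strictly inside the $i$-th interval, and give the summand $D_{e_i}$ of the $i$-th factor the index $e_i\cup(m(b)\less m_i)$. Theorem~\ref{thm:P} and Lemma~\ref{le:split} now give (F2), after decreasing $\fN$.

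The prescriptions in (F3) agree on overlaps, by (F2) and the induction hypothesis. Extend them to $\fN\cap\{t_\al\ge0\}$. The resulting maps are jointly onto on the faces, because the $\rho_{\emptyset c}$ are onto. So they are jointly onto near the faces. The rest of $X_\be$ is a compact set disjoint from the faces. As in Lemma~\ref{le:data}, add further copies of $V$ with maps $\pi_\al$ that are jointly onto near this set and vanish on the faces. Extend the $\rho_{\emptyset c}$ by zero on the new summands. This preserves (F2) and (F3), and after decreasing $\fN$ it completes the induction.

By (F1) and (F3), the face $\p_c\fT_{pq}$ consists of the points $(b,w)$ over $\p_c\fN$ for which $(b_c,\rho_{\emptyset c}w)$ lies in $\fT_{pr_1}\times\dots\times\fT_{r_kq}$. Here $b_c$ is the projection of $b$ to $\fN_c$. The map $(b,w)\mapsto(b_c,\rho_{\emptyset c}w)$ is covered by $\rho_{\emptyset c}$ and the projection $\R^A\to\R^{A_c}$. It intertwines the sections by (F1).

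To see that it is a destabilization, write $W=W_c\oplus\ker\rho_{\emptyset c}$ over $\p_c\fN$. The compact set $\p_cX_\be$ has a neighbourhood in $\p_c\fN$ that is the product of an open subset of $\fN_c$ with a cube centred at $(-1,\dots,-1)$. By homotopy invariance, $\ker\rho_{\emptyset c}$ is there isomorphic to the pullback of a bundle $D$ from the first factor. So near the zero set our map is the projection from the stabilization by $D\oplus\R^{A\less A_c}$.

Finally, both composites in the theorem equal the map for the chain $\{r,r'\}$, by the identities $\rho_{cc'}\rho_{\emptyset c}=\rho_{\emptyset c'}$. \qed

\end{document}
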